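\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,array}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}
\newcommand{\bfS}{\mathbf{S}}
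\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\half}{\tfrac12}

\title{Local double descent and tempered $L$-packets of classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\sloppy
\maketitle

\begin{abstract}
Local descent recovers a generic representation of a $p$-adic classical group from its transfer to a general linear group. We recover the whole $L$-packet. Let $G$ be a split symplectic or special orthogonal group in $m$ variables over a non-archimedean local field of characteristic zero. Let $\phi$ be any tempered parameter of $G$, and let $\tau$ be the corresponding representation of $\GL_N$. Let $\Theta_\phi$ be the maximal semisimple quotient of the representation induced from the twisted Speh representation $\Delta(\tau,m)|\det|^{1/2}$. We prove that the twisted Jacquet module of $\Theta_\phi$ along the unipotent subgroup of the generalized doubling method is the direct sum of $\sigma^\vee\boxtimes\sigma$ over all $\sigma$ with parameter $\phi$. This is the local form of the double descent of Ginzburg and Soudry. For symplectic and odd orthogonal groups we also separate the members of the packet. Knapp--Stein operators act on $\Theta_\phi$, and their eigenspace for a character $\eta$ of the component group descends to the single representation that Arthur labels by $(\phi,\eta)$. Thus every irreducible tempered representation of these groups is constructed from its enhanced parameter, in every residual characteristic. The proof realizes the Jacquet module as a space of functions on $G$ and computes the residue of an intertwining operator by the Plancherel formula.
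\end{abstract}

\section{Introduction}

The descent method of Ginzburg, Rallis and Soudry \cite{GRS11} inverts the transfer from a classical group to a general linear group. Its local version starts from a selfdual representation $\tau$ of $\GL_N$ over a $p$-adic field, forms a Langlands quotient on a larger group, and takes a twisted Jacquet module. For supercuspidal $\tau$ it yields generic supercuspidal representations with transfer $\tau$ \cite{GRS99,JS03,JS12}. Ichino, Lapid and Mao \cite{ILM17} treated generic square integrable representations of the metaplectic group. All these constructions come from Rankin--Selberg integrals that require a Whittaker model, so they reach only the generic member of a packet. The twisted descents of Jiang and Zhang \cite{JZ20} reach other members, but they take a representation of a second classical group as additional input.

The generalized doubling integrals of Cai, Friedberg, Ginzburg and Kaplan \cite{CFGK19,CFK22} require no model. Ginzburg and Soudry \cite{GS22} used them to define the \emph{double descent} of a selfdual cuspidal automorphic representation $\tau$. It is a Fourier coefficient of the residue at $s=1/2$ of an Eisenstein series induced from a Speh representation, regarded as a function on $G\times G$. They proved that it is a multiplicity free sum of cuspidal representations $\sigma\otimes\bar\sigma^\iota$, with $\iota$ a fixed outer conjugation, and that every cuspidal $\sigma$ lifting to $\tau$ occurs. Their local calculation concerns unramified principal series data \cite[Theorem~12.2]{GS22}.

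For arbitrary local data, Gourevitch and Kaplan \cite{GK23} and Hou \cite{Hou26} studied the twisted Jacquet module of the \emph{full} induced representation. Hou computed its coinvariants against any $\sigma$ of finite length, for almost all $s$ and at every level of the tower of \cite{GS21}. At the first level every irreducible $\sigma^\vee\boxtimes\sigma$ occurs as a quotient, so this module does not distinguish packets. Hou asks, for $\tau$ on $\GL_2$, what happens when the induced representation is replaced by a residual quotient. He points out that the answer requires the compatibility of his identity with intertwining operators \cite[Section~1.4]{Hou26}.

We prove that compatibility, and we determine the twisted Jacquet module of the residual quotient for every tempered parameter of $G$. It consists of exactly one packet (Theorem~\ref{main}). Intertwining operators then cut out the individual members, with their labels in the local Langlands correspondence (Theorem~\ref{refined}).

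\subsection{The main theorem}

Let $F$ be a non-archimedean local field of characteristic zero. Let $W$ be a symplectic space, or a split quadratic space of dimension at least $3$. Put $m:=\dim W$ and $d:=\lfloor m/2\rfloor$, and let $G$ be $\Sp(W)$ or $\SO(W)$. Put $N:=m+1$, $m-1$ or $m$ according as $G$ is symplectic, odd orthogonal or even orthogonal.

A \emph{tempered parameter} of $G$ is an $N$-dimensional representation $\phi$ of $W_F\times\SL_2(\bbC)$, bounded on $W_F$, which is symplectic if $G$ is odd orthogonal and is orthogonal of determinant one otherwise. Let $\Pi_\phi$ be the set of irreducible tempered representations of $G$ with parameter $\phi$ in the sense of Arthur \cite{Ar13}. For even orthogonal $G$ this set is stable under $\mathrm O(W)$.

Let $\tau$ be the tempered representation of $\GL_N(F)$ attached to $\phi$, and let $\Delta(\tau,b)$ be its Speh representation of $\GL_{Nb}(F)$. Let $\bfS$ be the split group of the same family as $G$ in $2Nm$ variables, and let $Q$ be a Siegel parabolic subgroup. Define
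\[
 I(s):=\Ind_Q^{\bfS}\bigl(\Delta(\tau,m)|\det|^s\bigr),\qquad
 \Theta_\phi:=\text{the maximal semisimple quotient of }I(\half).
\]
Let $(U,\psi_U)$ be the unipotent subgroup and character of the generalized doubling method, recalled in Section~\ref{setup}. They are normalized by a copy of $G\times G$. Hence $J:=J_{U,\psi_U}$ is an exact functor from representations of $\bfS$ to representations of $G\times G$.

\begin{maintheorem}\label{main}
For every tempered parameter $\phi$ of $G$,
\[
 J(\Theta_\phi)\simeq\bigoplus_{\sigma\in\Pi_\phi}\sigma^\vee\boxtimes\sigma .
\]
\end{maintheorem}

The theorem describes the entire Jacquet module. In particular, this module is semisimple of finite length and has no nontempered constituent. The parameter may be reducible, may have repeated summands, and may be nontrivial on $\SL_2(\bbC)$. There is no condition on the residual characteristic.

\subsection{The members of a packet}

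Assume that $G$ is symplectic or odd orthogonal. Let $\phi_1,\ldots,\phi_r$ be the distinct irreducible summands of $\phi$ that are selfdual of the same type as $\phi$. Let $a_j$ be the multiplicity of $\phi_j$. Put
\[
 A_\phi:=\bigoplus_{j=1}^r(\mathbb Z/2)\,e_j,\qquad z_\phi:=\sum_{j=1}^r a_je_j .
\]
Fix a Whittaker datum $\mathfrak w$ for $G$. Arthur attaches to each character $\eta$ of $A_\phi$ with $\eta(z_\phi)=1$ a representation $\sigma(\phi,\eta)$, and this parametrizes $\Pi_\phi$.

We use $\times$ and $\rtimes$ for normalized parabolic induction. The representation $\Sigma:=\Delta(\tau,m-1)\rtimes1$ is unitary, and Proposition~\ref{residual} identifies $\Theta_\phi$ with the socle of $\tau|\det|^{-m/2}\rtimes\Sigma$. So the endomorphisms of $\Sigma$ act on $\Theta_\phi$. Let $\tau_j$ correspond to $\phi_j$, and write $\tau=\tau'\times\tau_j$. Then
\[
 \Sigma\simeq\Delta(\tau',m-1)\rtimes\bigl(\Delta(\tau_j,m-1)\rtimes1\bigr).
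\]
The Knapp--Stein operator of the inner representation is an involution, defined up to sign. It induces an involution $\calR_j$ of $\Theta_\phi$. We fix the sign by the usual Whittaker normalization. By Theorem~\ref{main}, the Whittaker quotient of $J(\Theta_\phi)$ for $(\mathfrak w^{-1},\mathfrak w)$ is a line. We require $\calR_j$ to act trivially on this line. For a character $\eta$ of $A_\phi$, put
\[
 \Theta_{\phi,\eta}:=\{v\in\Theta_\phi:\ \calR_jv=\eta(e_j)v\text{ for }1\le j\le r\}.
\]

\begin{maintheorem}\label{refined}
Let $G$ be symplectic or odd orthogonal. For every tempered parameter $\phi$ and every character $\eta$ of $A_\phi$,
\[
 J(\Theta_{\phi,\eta})\simeq
 \begin{cases}
 \sigma(\phi,\eta)^\vee\boxtimes\sigma(\phi,\eta),&\eta(z_\phi)=1,\\
 0,&\eta(z_\phi)=-1.
 \end{cases}
\]
\end{maintheorem}

By exactness, every irreducible tempered $\sigma$ therefore satisfies $\sigma^\vee\boxtimes\sigma\simeq J(\Theta_\sigma)$ for a unique irreducible summand $\Theta_\sigma$ of $\Theta_{\phi,\eta}$. The definition of $\Theta_{\phi,\eta}$ uses only $\tau$, $\eta$, $\mathfrak w$, parabolic induction and intertwining operators.

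For example, take $G=\SL_2$, and let $\phi=\chi_1\oplus\chi_2\oplus\chi_3$ be a sum of three distinct nontrivial quadratic characters with product one. Then $\Sigma=\chi_1\times\chi_2\times\chi_3\rtimes1$ has eight summands, and so does the representation $\Theta_\phi$ of $\Sp_{12}$. Four of them descend to the four supercuspidal members of $\Pi_\phi$. The other four descend to zero.

\subsection{The spectral formula}

A Jacquet integral attaches to $f\in I(s)$ a function $\Phi_f$ on $G$; see (\ref{Phi}). The generalized doubling integral is $Z(s,\sigma)f:=\int_G\Phi_f(h)\sigma(h^{-1})\,dh$. Let $M^\circ:I(\half)\to I(-\half)$ be the leading Laurent coefficient of the standard intertwining operator.

\begin{maintheorem}\label{spectral}
For every $s$, the map $f\mapsto\Phi_f$ embeds $J(I(s))$ in $C^\infty(G)$. For $\re s>-1/2$ its image lies in the Harish-Chandra Schwartz space. The image of $M^\circ$ is isomorphic to $\Theta_\phi$. There are nonzero constants $c_\sigma$ such that
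\begin{equation}\label{formula}
 \Phi_{M^\circ f}(h)=\sum_{\sigma\in\Pi_\phi}c_\sigma\tr\bigl(\sigma(h)\,Z(\half,\sigma)f\bigr),\qquad f\in I(\half),\ h\in G.
\end{equation}
\end{maintheorem}

Thus the functions $\Phi_f$, for $f$ in $\Theta_\phi\subset I(-\half)$, are exactly the linear combinations of matrix coefficients of the members of $\Pi_\phi$. Theorem~\ref{main} follows at once.

The proof of (\ref{formula}) runs as follows. For $|s|<1/2$ the normalized intertwining operator acts on Schwartz functions by the spectral multiplier $\gamma(s+\half,\phi_\sigma\otimes\phi)$, up to a sign and an exponential factor. At $s=1/2$ the operator has a pole of some order $k$. We multiply the Plancherel formula by $(\half-s)^k$ and let $s\to\half$. The resulting measures concentrate on the parameter $\phi$. The idea of such a limit is taken from the work of Beuzart-Plessis on formal degrees \cite{BP21,BP25}, where it is applied to other gamma factors on general linear groups.

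The multiplier is the gamma factor of \cite{CFK22}. We identify it by a local argument. We show that Hou's identity at the second level of the tower commutes with intertwining operators (Proposition~\ref{commute}). This gives a difference equation relating the multiplier to a Plancherel measure. The same compatibility, together with the local intertwining relation, proves Theorem~\ref{refined}. This use of the intertwining relation is modeled on the treatment of the theta correspondence by Gan and Ichino \cite{GI16}.

\subsection{Further directions}

Our proofs use the properties (A1)--(A3) of Arthur's correspondence listed in Section~\ref{notation}. They give a construction of its packets, and not a new proof of its existence. It would be interesting to prove the irreducibility in Theorem~\ref{refined} directly. We do not treat nonsplit groups, and we prove Theorem~\ref{refined} only for symplectic and odd orthogonal groups. For odd orthogonal groups one expects the characters with $\eta(z_\phi)=-1$ to descend to the nonsplit inner form. The quotients of $I(s)$ at larger $s$ should be related to nontempered Arthur packets, as suggested by \cite{GS22}.

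\paragraph{Organization.}
Section~\ref{functions} realizes $J(I(s))$ as a space of functions. Section~\ref{operators} normalizes the intertwining operators and describes $\Theta_\phi$. Section~\ref{tower} computes the multiplier. Section~\ref{descent} proves Theorems~\ref{spectral} and~\ref{main}, and Section~\ref{labels} proves Theorem~\ref{refined}.

\subsection{Notation and conventions}\label{notation}

Representations are smooth and complex. Fix a nontrivial additive character $\psi$ of $F$ and a uniformizer $\varpi$, with $|\varpi|=q^{-1}$. For a space $V$ of the same kind as $W$, write $G(V)$ for $\Sp(V)$ or $\SO(V)$. Put $\varkappa:=-1$ in the symplectic case and $\varkappa:=1$ in the orthogonal case. The stabilizer in $G(V)$ of an isotropic $k$-space has modulus $|\det|^{\dim V-k-\varkappa}$. A maximal isotropic subspace is called Lagrangian. In the orthogonal case we use only one of the two families of Lagrangians. The twisted Jacquet functor $J_{V,\chi}$ is unnormalized. The functor $r_k$ is the normalized Jacquet functor for the maximal parabolic subgroup whose first factor is $\GL_k$.

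In Sections~\ref{functions}--\ref{tower}, $\tau$ is any irreducible selfdual tempered representation of $\GL_n(F)$, with $n$ even if $G$ is orthogonal. Let $\phi_\tau$ be its parameter. Put
\[
 \tau_s:=\tau|\det|^s,\quad \Delta_b:=\Delta(\tau,b),\quad \Delta_{b,s}:=\Delta_b|\det|^s,\quad I_b(s):=\Delta_{b,s}\rtimes1 .
\]
The unitary representation $\Delta_b$ is the unique irreducible subrepresentation of $\tau_{(1-b)/2}\times\cdots\times\tau_{(b-1)/2}$. For $b\ge1$, let $\gamma_b(s)$ be the Artin factor $\gamma(s,\wedge^2\phi_\tau,\psi)$ if $b$ is odd and $\gamma(s,\Sym^2\phi_\tau,\psi)$ if $b$ is even. We omit $\psi$ from gamma factors.

A \emph{monomial} is a function $cq^{as}$ with $c\in\bbC^\times$ and $a\in\mathbb Z$. The symbol $\doteq$ denotes equality up to a monomial that does not depend on the representation $\sigma$ of $G$. ``Almost all $s$'' excludes finitely many values of $q^{-s}$. A section of $I_b(s)$ is \emph{polynomial} if it is a Laurent polynomial in $q^{-s}$ in the compact picture.

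The \emph{exponent} $e(\kappa)$ of an irreducible representation of $\GL_k$ is the real number for which $\kappa|\det|^{-e(\kappa)}$ has unitary central character. If $\kappa_1\boxtimes\kappa_2\boxtimes\kappa_3$ occurs in a Jacquet module of $\tau$, then $e(\kappa_1)\ge0\ge e(\kappa_3)$ by Casselman's criterion. The geometric lemma \cite{BZ77} therefore gives
\begin{equation}\label{exponent}
 e(\kappa)\ge(1-b)/2\quad\text{if $\kappa\boxtimes\kappa'$ occurs in $r_k(\Delta_b)$ or in $r_k(I_b(0))$, $k\ge1$.}
\end{equation}

We use three facts about Speh representations. Let $F^{nb}=L_1\oplus\cdots\oplus L_l$, and let $V$ be the unipotent radical of the stabilizer of the flag $L_1\subset L_1\oplus L_2\subset\cdots$. Let $\se$ be an endomorphism with $\se L_j\subset L_{j+1}$ and $\se L_l=0$. Put $\chi(\exp Z):=\psi(\tr\se Z)$.
\begin{itemize}
\item[(S1)] If $\se^n\ne0$, then $J_{V,\chi}(\Delta_b)=0$. See \cite[Theorem~4]{CFGK23} and \cite[Theorem~A]{GGS17}.
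\item[(S2)] If $b=m$, $l=n$, and all maps $\se:L_j\to L_{j+1}$ are isomorphisms, then $J_{V,\chi}(\Delta_m)$ is one dimensional \cite[Theorem~4]{CFGK23}. Let $\lambda$ be a nonzero $(V,\chi)$-equivariant functional. It is then invariant under the diagonal $\SL_m$.
\item[(S3)] If $v\in\Delta_m$ and $\lambda(pv)=0$ for all $p$ with last block row $(0,\ldots,0,I_m)$, then $v=0$ \cite[Corollary~4.4]{LM20}.
\end{itemize}

We also use the following results of Arthur \cite[Theorems~1.5.1 and~2.4.1, Proposition~2.3.1]{Ar13}; see also \cite{AGIKMS,At17}. They depend on the twisted weighted fundamental lemma, a proof of which is given in the preprint \cite{HD26}. Let $M(s,\sigma):\tau_s\rtimes\sigma\to\tau_{-s}\rtimes\sigma$ be the standard intertwining operator. We define it with a Weyl element acting trivially on the space of $G$, and with measures and an isomorphism $\tau^\vee\simeq\tau$ chosen independently of $\sigma$. Put $r(s,\sigma):=\gamma(s,\phi_\sigma\otimes\phi_\tau)\gamma_{m+1}(2s)$.
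\begin{itemize}
\item[(A1)] The sets $\Pi_\phi$ are finite and partition the tempered dual. The parameter $\phi_\sigma$ of $\sigma$ is compatible with unitary parabolic induction. Square integrable representations correspond to multiplicity free sums of irreducible selfdual representations of the type of $\phi$.
\item[(A2)] For tempered $\sigma$, $M(-s,\sigma)M(s,\sigma)=c\,r(s,\sigma)^{-1}r(-s,\sigma)^{-1}$, with $c\ne0$ independent of $\sigma$. The analogous formula holds in rank zero. For a square integrable representation of a Levi subgroup $M$, Harish-Chandra's $\mu$-function is a positive constant times the absolute value at $s=0$ of the gamma factor of the parameter acting on $\Lie\widehat G/\Lie\widehat M$.
\item[(A3)] Let $G$ be symplectic or odd orthogonal. Write $\eta_\sigma$ for the label of $\sigma\in\Pi_\phi$. There is exactly one $\mathfrak w$-generic member, and its label is trivial \cite[Corollary~D.1.3]{AGIKMS}. If $\tau=\tau_j$, then $r(s,\sigma)M(s,\sigma)$ is holomorphic at $s=0$ with value the scalar $c\,\eta_\sigma(e_j)$, where $c\ne0$ is independent of $\sigma\in\Pi_\phi$.
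\end{itemize}
The last assertion is the local intertwining relation. Arthur's Weyl element differs from ours by an element of $\GL_n\times Z(G)$. This only changes $c$, because the members of $\Pi_\phi$ have a common central character \cite{Xu16}.

\section{The Jacquet module as a space of functions}\label{functions}

\subsection{The unipotent subgroup and its character}\label{setup}

Let $W^-$ be $W$ with the form negated, so that $G(W^-)=G$. Let $X:=X_1\oplus\cdots\oplus X_{n-1}$, where each $X_j$ is a copy of $W$. Put
\begin{equation}\label{grading}
 \bbV:=X_1\oplus\cdots\oplus X_{n-1}\oplus(W\oplus W^-)\oplus X_{n-1}^*\oplus\cdots\oplus X_1^*,
\end{equation}
with $X$ and $X^*$ isotropic and dual. Let $\bfS:=G(\bbV)$. Let $U$ be the unipotent radical of the stabilizer of the flag defined by (\ref{grading}). There is a unique $\se\in\Lie\bfS$ that maps each summand to the next, kills $W^-$, and gives the identity maps $X_1\to\cdots\to X_{n-1}\to W$. The maps $W\to X_{n-1}^*\to\cdots\to X_1^*$ are then isomorphisms. Put
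\[
 \psi_U(\exp Z):=\psi(\half\tr\se Z),\qquad J:=J_{U,\psi_U}.
\]
Let $t(g,h)$ act by $g$ on $W$ and on each $X_j$, and by $h$ on $W^-$. These are the data of \cite{CFGK19,Hou26} in a coordinate free form. The identification $G(W^-)=G$ absorbs the conjugation $\iota$ that appears there.

Let $W^\Delta\subset W\oplus W^-$ be the diagonal, and put $\bbL:=W^\Delta\oplus X^*$. We realize $I_m(s)$ by induction from the stabilizer $Q$ of $\bbL$. Order the summands of $\bbL$ as $M_1:=W^\Delta$, $M_2:=X_{n-1}^*,\ldots,M_n:=X_1^*$, and identify them by $\se$. Then $U\cap Q$ maps isomorphically onto the group $V\subset\GL(\bbL)$ of (S2), and $\psi_U$ restricts to $\chi$. Let $U'$ be the unipotent radical of the stabilizer of $X$ in $G(X\oplus W^-\oplus X^*)$. Then $U=(U\cap Q)U'$, the two factors meet trivially, and $\psi_U$ is trivial on $U'$.

We identify $Qx$ with the Lagrangian $x^{-1}\bbL$. Let $I_m^0(s)$ be the space of sections supported on the Lagrangians that meet $X$ trivially. The next lemma is the local form of \cite[Propositions~2.3 and~2.4]{GS21}; compare \cite[Section~2.2]{Hou26}.

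\begin{lemma}\label{opencell}
The map $J(I_m^0(s))\to J(I_m(s))$ is an isomorphism. The same holds for the spaces of polynomial sections.
\end{lemma}

\begin{proof}
By exactness and the localization principle \cite[Section~6]{BZ76}, it suffices to treat a single Lagrangian $\bbL'$ with $\bbL'\cap X\ne0$. We must show that the fibre at $\bbL'$ has no $\psi_U$-coinvariants under the stabilizer $U_{\bbL'}$ of $\bbL'$ in $U$. By the Bruhat decomposition, we may assume that $\bbL'$ is graded for (\ref{grading}).

The part of $U_{\bbL'}$ that fixes $\bbL'$ pointwise acts trivially on the fibre. So we may assume that $\psi_U$ is trivial on it. Then $\se$ is orthogonal to the nilradical of the stabilizer of $\bbL'$, and hence $\se\bbL'\subset\bbL'$. The group $U_{\bbL'}$ maps onto the unipotent radical of the induced flag in $\bbL'$. Its character is the one defined by $\se|_{\bbL'}$. Since $\se^n$ is injective on $X$, (S1) applies. Only unipotent elements act in this argument, so it applies to polynomial sections as well.
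\end{proof}

For $f\in I_m^0(s)$, define
\begin{equation}\label{Phi}
 \Phi_f(h):=\int_{U'}\lambda\bigl(f(u\,t(1,h))\bigr)\,du,\qquad h\in G.
\end{equation}
The integrand has compact support. The map factors through $J$, so Lemma~\ref{opencell} extends it to $I_m(s)$. For a polynomial section, $\Phi_{f_s}(h)$ is a Laurent polynomial in $q^{-s}$. By (S2),
\[
 \Phi_{t(g_1,g_2)f}(h)=\Phi_f(g_1^{-1}hg_2).
\]
The map $U'\times G\to Q\backslash\bfS$ is an open embedding. Hence every function in $C_c^\infty(G)$ is of the form $\Phi_f$.

\subsection{Injectivity}

Put $\bfS_0:=G(W\oplus W^-)$. For $x\in\bfS_0$, let $a(x)\in\Mat_m(F)$ be the composite of $x^{-1}|_{W^\Delta}$ with the projection to $W$. For $v\in V$, let $v_j:M_{j+1}\to M_j$ be its adjacent blocks. For $a\in\Mat_m(F)$, put
\[
 \chi_a(v):=\psi(\tr av_1+\tr v_2+\cdots+\tr v_{n-1}).
\]
The character $u\mapsto\psi_U(x^{-1}ux)$ restricts to $\chi_{a(x)}$ on $U\cap Q$. For $f\in I_m^0(s)$, define a locally constant function $\tilde f:\bfS_0\to\Delta_m$ by
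\[
 \tilde f(x):=\int_{U'}f(ux)\,\psi_U(x^{-1}ux)^{-1}\,du .
\]
Then $\Phi_f(h)=\lambda(\tilde f(t(1,h)))$. For $v\in\Delta_m$, let $S(v)$ be the set of $a$ for which $v$ has nonzero image in $J_{V,\chi_a}(\Delta_m)$.

\begin{lemma}\label{dense}
Assume $n\ge2$. The invertible matrices in $S(v)$ are dense in $S(v)$.
\end{lemma}

\begin{proof}
Let $\mathsf P_j\subset\GL_{jm}$ consist of the matrices with last block row $(0,\ldots,0,I_m)$. Put $\calK_n:=\Delta_m|_{\mathsf P_n}$. For $j\ge3$, let $\calK_{j-1}$ be the Jacquet module of $\calK_j$ along the last block column, with character $\psi(\tr v_{j-1})$. It is a $\mathsf P_{j-1}$-module through which $\lambda$ factors. We claim that $\lambda$ kills no nonzero submodule of $\calK_j$. For $j=n$ this is (S3).

By Fourier transform, $\calK_j$ is the space of compactly supported sections of an equivariant sheaf on the dual of the last block column. The module $\calK_{j-1}$ is the stalk at a point with open orbit. Let $\calK'\subset\calK_{j-1}$ be a nonzero submodule. The sections supported on that orbit with values in the translates of $\calK'$ form a nonzero submodule of $\calK_j$ with image $\calK'$. The claim follows by descending induction.

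For $j=2$ the sheaf lives on $\Mat_m(F)$, and $S(v)$ is the support of $v$. The sections supported on singular matrices form a submodule killed by $\lambda$, so they are zero. Apply this to the product of $v$ with the characteristic function of a compact open set.
\end{proof}

\begin{proposition}\label{injective}
Assume $n\ge2$. For every $s$, the map $f\mapsto\Phi_f$ is injective on $J(I_m(s))$.
\end{proposition}

\begin{proof}
The Lagrangians meeting $X$ trivially are fibred over the Lagrangians of $W\oplus W^-$, and the fibres are the $U$-orbits. By localization, $f\in I_m^0(s)$ has image zero in $J(I_m^0(s))$ if and only if $a(x)\notin S(\tilde f(x))$ for all $x\in\bfS_0$. The matrix $a(x)$ is invertible exactly when $x^{-1}W^\Delta$ is the graph of an element of $G$. So $\Phi_f=0$ gives the required condition whenever $a(x)$ is invertible.

Suppose that $\Phi_f=0$, and fix $x_0\in\bfS_0$. Put $v:=\tilde f(x_0)$, so that $\tilde f=v$ near $x_0$. The vector $v$ is fixed by $\diag(k_1,k_2,\ldots,k_2)$ for $k_1,k_2$ near $1$. Thus $S(v)$ is stable under left and right multiplication by small matrices. We claim that
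\[
 (k_2,x,k_1)\longmapsto k_2\,a(x)\,k_1
\]
is submersive at $(1,x_0,1)$. Granting this, $S(v)$ contains no invertible matrix near $a(x_0)$. Lemma~\ref{dense} then gives $a(x_0)\notin S(v)$, as required.

Put $L:=x_0^{-1}W^\Delta$, and regard $a(x_0)$ as the projection $L\to W$. Its kernel is $L\cap W^-$, and its cokernel is dual to $L\cap W$. So the normal space to its $\GL_m\times\GL_m$-orbit is the space of bilinear forms on $(L\cap W^-)\times(L\cap W)$. An element $Z\in\Lie\bfS_0$ contributes the restriction of the form $\langle Zl,l'\rangle$ on $L$. This form is an arbitrary symmetric form in the symplectic case, and an arbitrary alternating form in the orthogonal case. The two subspaces meet trivially, so its restriction is arbitrary.
\end{proof}

\subsection{Growth and zeta integrals}

Choose a Witt basis $w_{\pm1},\ldots,w_{\pm d}$ of $W$, with an additional vector $w_0$ if $m$ is odd. Let $B$ be the corresponding Borel subgroup. Let $h(\mathbf t)$ multiply $w_{\pm i}$ by $t_i^{\pm1}$.

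\begin{proposition}\label{growth}
Let $f_s$ be a polynomial section, and let $s$ range over a compact set. There are constants $C,c$ such that, for $|t_1|\le\cdots\le|t_d|\le1$,
\[
 |\Phi_{f_s}(h(\mathbf t))|\le C\,\delta_B^{1/2}(h(\mathbf t))\,|t_1\cdots t_d|^{\re s+1/2}\,(1-\log|t_1|)^c .
\]
Consequently $\Phi_{f_s}$ is a Harish-Chandra Schwartz function for $\re s>-1/2$, locally uniformly in $s$.
\end{proposition}

\begin{proof}
We may assume $f_s\in I_m^0(s)$. The vectors $(t_iw_i,w_i)$, $(w_{-i},t_iw_{-i})$ and $(w_0,w_0)$ form a basis of $t(1,h(\mathbf t))^{-1}W^\Delta$. This basis stays in a compact set of isotropic frames. Hence $t(1,h(\mathbf t))=pk$, where $k$ lies in a fixed compact subset of $\bfS_0$ and $p$ acts on $W^\Delta$ by $\diag(t_1,\ldots,t_d,1,\ldots,1)$. Let $z(\mathbf t):=\diag(t_1,\ldots,t_d,I_{nm-d})$. Moving $p$ through the integral over $(U\cap Q)\backslash U$ gives
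\begin{equation}\label{iwasawa}
 \Phi_{f_s}(h(\mathbf t))=|t_1\cdots t_d|^{s+(nm-\varkappa)/2-(n-1)m}\,\lambda\bigl(z(\mathbf t)\tilde f_s(k)\bigr).
\end{equation}
The last term in the exponent is the Jacobian on $\Hom(W^\Delta,X)$. The vectors $\tilde f_s(k)$ lie in a bounded subset of a finite dimensional subspace of $\Delta_m$.

We estimate $\lambda(z(\mathbf t)v)$ by Casselman's method. Put $z_e:=\diag(\varpi I_e,I_{nm-e})$ and $z^{\mathbf k}:=z_1^{k_1}\cdots z_d^{k_d}$, with $k_e\ge0$. Let $U_e$ be the upper unipotent radical of type $(e,nm-e)$. Choose a monic polynomial $P_e$ such that $v':=P_e(z_e)v$ has image zero in $J_{U_e,1}(\Delta_m)$. By (\ref{exponent}), we may take its roots of absolute value at most $q^{-e(nm-e+1-m)/2}$. The average of $v'$ over some compact open subgroup $C_e\subset U_e$ is zero.

Write $u\in C_e$ as $u_1u_2$, with $u_1\in V$ and $u_2\in\GL(M_1)$. If $k_e$ is large, the conjugates of $u_1$ and $u_2$ by $z^{\mathbf k}$ are close to $1$, whatever the other $k_i$ are. The conjugate of $u_1$ is then in the kernel of $\chi$. Write the conjugate of $u_2$ as $\diag(\nu,I,\ldots,I)$. By (S2),
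\[
 \lambda(z^{\mathbf k}uv')=\lambda\bigl(\diag(\nu,I,\ldots,I)z^{\mathbf k}v'\bigr)
 =\lambda\bigl(z^{\mathbf k}\diag(I,\nu^{-1},\ldots,\nu^{-1})v'\bigr)=\lambda(z^{\mathbf k}v').
\]
Averaging over $C_e$ gives $\lambda(z^{\mathbf k}v')=0$. Thus $\lambda(z^{\mathbf k}v)$ satisfies the linear recurrence $P_e$ in the variable $k_e$ for large $k_e$, uniformly in the other variables. These recurrences give
\[
 |\lambda(z(\mathbf t)v)|\le C(1-\log|t_1|)^c\prod_{i=1}^d|t_i|^{(nm+2-m)/2-i}.
\]
By (\ref{iwasawa}), the total exponent of $|t_i|$ is $\re s+\half+(m+1-\varkappa)/2-i$. The last two terms are the exponent of $\delta_B^{1/2}$.

The final assertion follows from the Cartan decomposition, since $\Phi_{f_s}$ is finite under compact subgroups on both sides. For even orthogonal $G$ we also apply the estimate with $w_d$ and $w_{-d}$ exchanged.
\end{proof}

Let $\sigma$ be tempered. For $\re s>-1/2$, the integral
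\[
 Z(s,\sigma)f:=\int_G\Phi_f(h)\,\sigma(h^{-1})\,dh
\]
converges, and it is holomorphic on polynomial sections. It takes values in the smooth endomorphisms of $\sigma$, and defines a $G\times G$-map $J(I_m(s))\to\sigma^\vee\boxtimes\sigma$. For irreducible $\sigma$ this map is onto, because all compactly supported $\Phi_f$ occur. It is the generalized doubling integral, and it continues to a rational function of $q^{-s}$ \cite{CFK22,GK23}. For irreducible $\sigma$ and almost all $s$,
\begin{equation}\label{unique0}
 \dim\Hom_{G\times G}\bigl(J(I_m(s)),\sigma^\vee\boxtimes\sigma\bigr)=1
\end{equation}
by \cite{GK23} or \cite[Theorem~A]{Hou26}.

\section{Intertwining operators}\label{operators}

\subsection{Normalization}

Let $M_b(s):I_b(s)\to I_b(-s)$ be the standard intertwining operator. Write $M_b(-s)M_b(s)=\mu_b(s)^{-1}$. Put $\gamma_{\rm st}(s):=\gamma(s,\phi_\tau)$ in the symplectic case and $\gamma_{\rm st}:=1$ otherwise. Define
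\[
 C_b(s):=\gamma_{\rm st}\bigl(s-\tfrac{b-1}2\bigr)\prod_{i=1}^b\gamma_i(2s-b+i).
\]
Thus $C_b(s)=\gamma_b(2s)\,C_{b-1}(s-\half)$ for $b\ge2$.

\begin{lemma}\label{normal}
There is a constant multiple $R_b(s)$ of $C_b(s)M_b(s)$ with $R_b(-s)R_b(s)=1$. It is holomorphic at $s=0$. In particular, $R_b(0)$ is an involution.
\end{lemma}

\begin{proof}
We show that $\mu_b(s)\doteq C_b(s)C_b(-s)$. For $b=1$ this is (A2) in rank zero. Put $g:=\gamma_1\gamma_2$. Each gamma factor here satisfies $\gamma(s)\gamma(1-s)=\pm1$. The Plancherel measure of $\tau_x\times\tau$ is $\doteq g(x)/g(x+1)$ \cite{Sh84}. Multiplicativity of Plancherel measures gives
\[
 \frac{\mu_b(s)}{\mu_{b-1}(s-\half)}\doteq\mu_1\bigl(s+\tfrac{b-1}2\bigr)\prod_{j=0}^{b-2}\frac{g(2s+j)}{g(2s+j+1)}
 \doteq\frac{\gamma_{\rm st}(s+\frac{b-1}2)}{\gamma_{\rm st}(s+\frac{b+1}2)}\cdot\frac{g(2s)}{\gamma_1(2s+b)\gamma_2(2s+b-1)} .
\]
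On the other hand, cancellation in the definition of $C_b$ gives
\[
 \frac{C_b(-s)}{C_{b-1}(\half-s)}\doteq\frac{\gamma_{\rm st}(s+\frac{b-1}2)}{\gamma_{\rm st}(s+\frac{b+1}2)}\cdot\frac{\gamma_{b+1}(2s)}{\gamma_1(2s+b)\gamma_2(2s+b-1)} .
\]
Multiplying by $C_b(s)/C_{b-1}(s-\half)=\gamma_b(2s)$ gives the same expression as before. This proves the assertion by induction. The ratio $C_b(s)C_b(-s)/\mu_b(s)$ is an even monomial, hence a constant.

On the imaginary axis, $M_b(s)$ is a unitary operator times a scalar of size comparable to $|\mu_b(s)|^{-1/2}$. The functions $C_b(s)$ and $C_b(-s)$ have the same order at $0$. So $R_b(s)$ is bounded near $0$ on that axis, and it has no pole there.
\end{proof}

Let $b\ge2$. The embedding $\Delta_b\hookrightarrow\tau_{(1-b)/2}\times\Delta_{b-1,1/2}$ induces
\[
 \iota_b(s):I_b(s)\hookrightarrow\tau_{s-(b-1)/2}\rtimes I_{b-1}(s+\half).
\]
The embedding at the other end, followed by a standard intertwining operator, gives
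\[
 B_b(s):I_b(s)\hookrightarrow\Delta_{b-1,s-1/2}\times\tau_{s+(b-1)/2}\rtimes1\longrightarrow\tau_{-s-(b-1)/2}\rtimes I_{b-1}(s-\half).
\]
The operator $B_b(s)$ is holomorphic for $\re s>0$. Indeed, it is the restriction of a product of rank one operators for tempered data at the exponents $s+(b-1)/2$ and $2s,\ldots,2s+b-2$. Factoring the Weyl element of $M_b(s)$ gives $\iota_b(-s)M_b(s)\doteq(1\rtimes M_{b-1}(s-\half))B_b(s)$. Therefore
\begin{equation}\label{factor}
 \iota_b(-s)R_b(s)\doteq\gamma_b(2s)\,\bigl(1\rtimes R_{b-1}(s-\half)\bigr)B_b(s).
\end{equation}

\subsection{The residual representation}

Let $\Theta_\tau$ be the maximal semisimple quotient of $I_m(\half)$. Put $\Sigma:=I_{m-1}(0)$, and write it as a direct sum of irreducible representations $\xi$. For a representation $\Pi$ of $\bfS$ of finite length, let $\calD(\Pi)$ be the direct summand of $r_n(\Pi)$ on which $\GL_n$ has exponent $-m/2$. The functor $\calD$ is exact.

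\begin{proposition}\label{residual}
Each $\tau_{-m/2}\rtimes\xi$ has a unique irreducible subrepresentation $L(\xi)$, and $\calD(L(\xi))=\tau_{-m/2}\boxtimes\xi$. The operator $B_m(\half)$ induces an isomorphism
\[
 \Theta_\tau\simeq\bigoplus_\xi L(\xi)\subset\tau_{-m/2}\rtimes\Sigma ,
\]
and $\calD(I_m(\half))=\tau_{-m/2}\boxtimes\Sigma$. The order $k$ of the pole of $R_m(s)$ at $s=\half$ equals the order of the pole of $\gamma_m$ at $1$. The leading coefficient $M^\circ$ has the same kernel as $I_m(\half)\to\Theta_\tau$.
\end{proposition}

\begin{proof}
By the geometric lemma, the $\GL_n$-part of a constituent of $r_n(\tau_{\pm m/2}\rtimes\xi)$ occurs in
\[
 \kappa_1|\det|^{\pm m/2}\times\kappa_3^\vee|\det|^{\mp m/2}\times\kappa .
\]
Here $\kappa_1\boxtimes\kappa_2\boxtimes\kappa_3$ comes from $\tau$, and $\kappa$ comes from $\xi$. We have $e(\kappa_1)\ge0$ and $e(\kappa_3^\vee)\ge0$. Also $e(\kappa)\ge1-m/2$ by (\ref{exponent}). So the exponent $-m/2$ occurs only when the factor twisted by $-m/2$ is all of $\tau$. Hence $\calD(\tau_{\pm m/2}\rtimes\xi)=\tau_{-m/2}\boxtimes\xi$.

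By Frobenius reciprocity, $\calD$ is nonzero on every nonzero subrepresentation of $\tau_{-m/2}\rtimes\xi$. This gives $L(\xi)$, and shows that $\calD$ kills the quotient by $L(\xi)$. By second adjointness, $\calD$ is nonzero on every nonzero quotient of $\tau_{m/2}\rtimes\Sigma$. The representation $I_m(\half)$ is such a quotient, because $\Delta_{m,1/2}$ is a quotient of $\tau_{m/2}\times\Delta_{m-1}$.

Let $\Theta$ be the image of $B_m(\half)$. The image of $\Theta$ modulo $\bigoplus L(\xi)$ is a quotient of $I_m(\half)$ killed by $\calD$, so it is zero. On sections supported in the open Bruhat cell, the integral defining $B_m(\half)f(1)$ has compact support and takes every value in $\tau_{-m/2}\boxtimes\Sigma$. Hence $\calD(\Theta)=\tau_{-m/2}\boxtimes\Sigma$, and $\Theta=\bigoplus L(\xi)$. It follows that $\calD$ kills the kernel of $B_m(\half)$. So every semisimple quotient of $I_m(\half)$ factors through $\Theta$. The last two assertions follow from (\ref{factor}) and Lemma~\ref{normal}.
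\end{proof}

\section{The second level of the tower}\label{tower}

Let $\sigma$ be an irreducible tempered representation of $G$. By (\ref{unique0}), there is a nonzero rational function $\Gamma(s,\sigma)$ of $q^{-s}$ with
\begin{equation}\label{Gamma}
 Z(-s,\sigma)R_m(s)=\Gamma(s,\sigma)Z(s,\sigma),\qquad \Gamma(s,\sigma)\Gamma(-s,\sigma)=1 .
\end{equation}
We obtain a second equation for $\Gamma$ from the representation $I_{m+1}(s)$.

\subsection{The equivariant map}

Let $E$ be a space of dimension $n$. Replace $W^-$ by $Y:=E\oplus W^-\oplus E^*$ in Section~\ref{setup}. This defines a group $\bfS_1\supset\bfS$, a subgroup $U_1$ with a character $\psi_{U_1}$, and an embedding $t$ of $G\times H$, where $H:=G(Y)$. Put $J_1:=J_{U_1,\psi_{U_1}}$. We realize $I_{m+1}(s)$ by induction from the stabilizer $Q_1$ of $E\oplus\bbL$. For almost all $s$, Hou's theorem \cite[Theorem~A]{Hou26} gives
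\begin{equation}\label{hou}
 \Hom_{G\times H}\bigl(J_1(I_{m+1}(s)),\sigma^\vee\boxtimes\Pi\bigr)\simeq\Hom_H(\tau_s\rtimes\sigma,\Pi)
\end{equation}
for every representation $\Pi$ of $H$.

Let $P_E$ be the stabilizer of $E$ in $\bfS_1$, with unipotent radical $N_E$. Let $N_E^H$ be the corresponding radical in $H$. Put $\calX:=\Hom(E,X)$, regarded as a unipotent subgroup of $\GL(X\oplus E)$. Then $U_1=(U_1\cap P_E)\calX$, and $\psi_{U_1}$ is trivial on $\calX$.

Let $\Pi$ be a representation of $\bfS$, and let $\ell:J(\Pi)\to\sigma^\vee\boxtimes\sigma$ be $G\times G$-equivariant. For $\varphi\in\tau_c\rtimes\Pi$, induced from $P_E$, put
\[
 \calQ_\ell\varphi(y):=\int_{\calX}(1\otimes\ell)\bigl(\varphi(x\,t(1,y))\bigr)\,dx,\qquad y\in H.
\]

\begin{lemma}\label{Qmap}
The integrand is supported in a compact set that depends only on $y$ and on an open subgroup fixing $\varphi$. The map $\calQ_\ell$ induces a $G\times H$-map
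\[
 J_1(\tau_c\rtimes\Pi)\longrightarrow\sigma^\vee\boxtimes(\tau_{c+m/2}\rtimes\sigma).
\]
\end{lemma}

\begin{proof}
We may take $y=1$. Write $x=(x_1,\ldots,x_{n-1})$, with $x_j\in\Hom(E,X_j)$, and put $X_n:=W$. Suppose that $x_i=0$ for $i>j$. Let $z\in N_E$ be the root element attached to a map in $\Hom(X_{j+1},E)$. Then $xzx^{-1}\in N_EU$, and $\psi_U$ takes the value $\psi(\pm\tr x_jz)$ on its $U$-component. If $z$ fixes $\varphi$, the integrand at $x$ is thus unchanged by multiplication by this value. So $x_j$ is bounded on the support. Apply this for $j=n-1,\ldots,1$, each time replacing $\varphi$ by its finitely many translates under the variables already bounded.

The integral is over $(U_1\cap P_E)\backslash U_1$, so it factors through $J_1$. The groups $N_E^H$ and $t(G\times G)$ normalize $U_1$ and $U_1\cap P_E$ and preserve the character and the measure. An element $a\in\GL(E)$ contributes $|\det a|^{nm+(n-\varkappa)/2}$ from the normalization of induction, and $|\det a|^{-(n-1)m}$ from the measure on $\calX$. The product is $|\det a|^{m/2}$ times $|\det a|^{(m+n-\varkappa)/2}$. The second factor normalizes induction in $H$.
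\end{proof}

Define two maps on $I_{m+1}(s)$ by
\[
 \Lambda_s:=\calQ_{Z(s+1/2,\sigma)}\circ\iota_{m+1}(s),\qquad
 \Lambda'_s:=\calQ_{Z(s-1/2,\sigma)}\circ B_{m+1}(s).
\]
Their targets are $\sigma^\vee\boxtimes(\tau_s\rtimes\sigma)$ and $\sigma^\vee\boxtimes(\tau_{-s}\rtimes\sigma)$. Both are rational in $q^{-s}$, and $\Lambda_s$ is holomorphic for $\re s>-1$. Let $\lambda_1:\Delta_{m+1}\to\tau$ be the projection to $\tau_{-m/2}\boxtimes\Delta_{m,1/2}$ followed by $\lambda$. Suppose that $f$ is supported on Lagrangians meeting $X$ trivially. Then
\begin{equation}\label{Lambda}
 \Lambda_sf(y)=\int_G\int_{\calX}\int_{U'}\lambda_1\bigl(f(ux\,t(1,hy))\bigr)\otimes\sigma(h^{-1})\,du\,dx\,dh .
\end{equation}
The set $U'\times\calX\times G$ embeds in $Q_1\backslash\bfS_1$ as a locally closed subset. So $f$ may be prescribed on it with compact support. Hence $\Lambda_s\ne0$ for $\re s>-1$. By (\ref{factor}) and (\ref{Gamma}),
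\begin{equation}\label{half}
 \Lambda_{-s}R_{m+1}(s)\doteq\gamma_{m+1}(2s)\,\Gamma(s-\half,\sigma)\,\Lambda'_s .
\end{equation}
In particular, $\Lambda'_s$ is not identically zero.

\subsection{Compatibility with intertwining operators}

\begin{proposition}\label{commute}
We have $\Lambda'_s\doteq M(s,\sigma)\Lambda_s$.
\end{proposition}

\begin{proof}
The representation $\tau_s\rtimes\sigma$ is irreducible for almost all $s$. So (\ref{hou}) gives $\Lambda'_s=c(s,\sigma)M(s,\sigma)\Lambda_s$ for a nonzero rational function $c(s,\sigma)$. We evaluate both sides on suitable sections, with $\re s$ large.

Let $w\in H$ exchange $E$ and $E^*$ and fix $W^-$ pointwise. We also write $w$ for $t(1,w)$. Let $\calN$ be the unipotent radical of the stabilizer of $X\oplus E$ in $G(X\oplus Y\oplus X^*)$. Then
\[
 \calN=U'\cdot(\calN\cap N_E),\qquad \calN\cap N_E=(w^{-1}\calX w)\cdot N_E^H .
\]
The map $(\nu,h)\mapsto Q_1w\nu\,t(1,h)$ is an open embedding of $\calN\times G$. Its image consists of the Lagrangians that meet $X\oplus E$ trivially and reduce to the graph of an element of $G$. Take $f$ supported in this image, and put
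\[
 v_f(h):=\int_{\calN}f(w\nu\,t(1,h))\,d\nu .
\]
The function $v_f$ is an arbitrary element of $C_c^\infty(G)\otimes\Delta_{m+1}$. Put $y=wn$ in (\ref{Lambda}) and integrate over $n\in N_E^H$. The element $w$ commutes with $\bfS$, and $G$ normalizes $N_E^H$. We obtain
\begin{equation}\label{side1}
 M(s,\sigma)\Lambda_sf(1)=\int_G\lambda_1(v_f(h))\otimes\sigma(h^{-1})\,dh .
\end{equation}

Let $\mathrm{pr}:\Delta_{m+1}\to\Delta_{m,-1/2}\boxtimes\tau_{m/2}$ be the projection for the parabolic subgroup of $\GL(E\oplus\bbL)$ stabilizing $\bbL$. Let $\lambda_2:\Delta_{m+1}\to\tau$ be $\mathrm{pr}$ followed by $\lambda$. The group $\calN\cap N_E$ is a cross section of $(N_E\cap w^{-1}Q_1w)\backslash N_E$. Up to a monomial, $B_{m+1}(s)$ is therefore given by
\[
 B_{m+1}(s)f(y)(y')=\int_{\calN\cap N_E}\mathrm{pr}\,f(w\nu y'y)\,d\nu,\qquad y\in\bfS_1,\ y'\in\bfS .
\]
For $y=x\in\calX$, this section on $\bfS$ is compactly supported in $QU't(1,G)$. So (\ref{Phi}) applies to it. The element $x$ normalizes $\calN$ and commutes with $t(1,G)$, and $wxw^{-1}$ is a unipotent element of $Q_1$. Hence, up to the same monomial,
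\begin{equation}\label{side2}
 \Lambda'_sf(1)=\int_{\calX}\int_G\lambda_2\bigl(wxw^{-1}\cdot v_f(h)\bigr)\otimes\sigma(h^{-1})\,dh\,dx .
\end{equation}

Take $v_f=\varphi\otimes v$ with $\int_G\varphi(h)\sigma(h^{-1})\,dh\ne0$. By Lemma~\ref{Qmap}, the function $x\mapsto\lambda_2(wxw^{-1}\cdot v)$ has compact support. Let $\lambda_3(v)$ be its integral. Comparing (\ref{side1}) and (\ref{side2}) gives $\lambda_3\doteq c(s,\sigma)\lambda_1$. Neither $\lambda_1$ nor $\lambda_3$ depends on $s$ or $\sigma$. Hence $c(s,\sigma)\doteq1$.
\end{proof}

\begin{theorem}\label{multiplier}
There is a sign $\varepsilon(\sigma)$, for each irreducible tempered $\sigma$, such that
\begin{align}
 \Gamma(s,\sigma)&\doteq\varepsilon(\sigma)\,\gamma(s+\half,\phi_\sigma\otimes\phi_\tau),\label{gammaid}\\
 \Lambda_{-s}R_{m+1}(s)&\doteq\varepsilon(\sigma)\,r(s,\sigma)M(s,\sigma)\Lambda_s .\label{levelone}
\end{align}
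\end{theorem}

\begin{proof}
By (\ref{half}) and Proposition~\ref{commute},
\begin{equation}\label{pre}
 \Lambda_{-s}R_{m+1}(s)\doteq\gamma_{m+1}(2s)\,\Gamma(s-\half,\sigma)\,M(s,\sigma)\Lambda_s .
\end{equation}
Put $\rho_\sigma(s):=\Gamma(s,\sigma)/\gamma(s+\half,\phi_\sigma\otimes\phi_\tau)$. Apply (\ref{pre}) at $s$ and at $-s$, and use Lemma~\ref{normal} and (A2). This gives
\[
 \rho_\sigma(s-\half)\rho_\sigma(-s-\half)=c_1 .
\]
Equation (\ref{Gamma}) gives $\rho_\sigma(s)\rho_\sigma(-s)=c_2$. The nonzero constants $c_1,c_2$ do not depend on $\sigma$; for $c_2$ we use $\det\phi_\sigma=1$. Hence
\[
 \rho_\sigma(s-\half)=(c_1/c_2)\,\rho_\sigma(s+\half).
\]
A rational function of $q^{-s}$ with this property has no zero or pole in $\bbC^\times$. So $\rho_\sigma(s)=\alpha q^{-as}$, with $q^a=c_1/c_2$ and $\alpha^2=c_2$. This is (\ref{gammaid}). Substitution in (\ref{pre}) gives (\ref{levelone}).
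\end{proof}

\section{The descent}\label{descent}

In this section $n=N$ and $\phi_\tau=\phi$ is a tempered parameter of $G$. We use Harish-Chandra's Plancherel formula \cite[Theorem~VIII.1.1]{Wa03}. Let $\mathcal T$ be the space of classes of representations $\pi$ unitarily induced from square integrable representations of Levi subgroups. It is a disjoint union of compact connected families, and almost every $\pi$ is irreducible. Each irreducible tempered representation occurs in exactly one $\pi\in\mathcal T$. For a Schwartz function $\Phi$,
\begin{equation}\label{planch}
 \Phi(h)=\int_{\mathcal T}\tr\Bigl(\pi(h)\int_G\Phi(g)\pi(g^{-1})\,dg\Bigr)\,d\mu(\pi).
\end{equation}

\subsection{A limit of measures}

Let $k$ be as in Proposition~\ref{residual}. It is the dimension of the invariants in $\Sym^2\phi$ if $\phi$ is orthogonal, and in $\wedge^2\phi$ if $\phi$ is symplectic.

\begin{lemma}\label{limit}
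Let $\varphi(\epsilon,\pi)$ be continuous and compactly supported on $[0,\frac14]\times\mathcal T$. Then
\[
 \lim_{\epsilon\to0^+}\epsilon^k\int_{\mathcal T}\gamma(1-\epsilon,\phi_\pi\otimes\phi)\,\varphi(\epsilon,\pi)\,d\mu(\pi)=\sum_{\pi\in\mathcal T,\ \phi_\pi\simeq\phi}c(\pi)\,\varphi(0,\pi),
\]
where the constants $c(\pi)$ are nonzero and independent of $\varphi$.
\end{lemma}

\begin{proof}
By a partition of unity, we may work near one point $\pi_0\in\mathcal T$. Let $\phi'$ be its parameter. Write nearby points as
\[
 \pi_{\mathbf t}=\delta_1|\det|^{it_1}\times\cdots\times\delta_p|\det|^{it_p}\rtimes\sigma_0,
\]
with square integrable inducing data and small real $t_i$. Let $S^\circ$ be the identity component of the centralizer of $\phi'$ in $\widehat G$. By (A1), the $t_i$ are coordinates on the Lie algebra of a maximal torus of $S^\circ$.

In the gamma factor of a tempered representation of $W_F\times\SL_2(\bbC)$, the zero at $s=0$ and the pole at $s=1$ both come from the invariant vectors. By (A2), the Plancherel measure near $\pi_0$ is thus a continuous positive function times $\prod_\alpha|\alpha(\mathbf t)|\,d\mathbf t$, where $\alpha$ runs over all roots of $S^\circ$. Likewise, $\gamma(1-\epsilon,\phi_{\pi_{\mathbf t}}\otimes\phi)$ is a continuous nonvanishing function times $\prod_\beta(\epsilon+i\beta(\mathbf t))^{-1}$. Here $\beta$ runs over the weights on the space of equivariant maps $\phi\to\phi'$.

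Both products factor over the irreducible representations $\zeta$ of $W_F\times\SL_2(\bbC)$, taken up to duality. Let $a$ and $a'$ be the multiplicities of $\zeta$ in $\phi$ and $\phi'$. The corresponding factor of $S^\circ$ is $\SO_{a'}$ if $\zeta$ is selfdual of the type of $\phi$. It is $\Sp_{a'}$ if $\zeta$ is selfdual of the other type, and then $a$ is even. It is $\GL_{a'}$ if $\zeta$ is not selfdual. Let $l$ be its rank. The factor of the integrand is
\begin{equation}\label{piece}
 \epsilon^{-a_0}\,P(t_1,\ldots,t_l)\prod_{i=1}^l(\epsilon^2+t_i^2)^{-a},
\end{equation}
where $P$ is the product of the absolute values of the roots. In the region $|t_1|\le\cdots\le|t_l|$, the function $P$ is bounded by a constant times a monomial $\prod|t_i|^{b_i}$ of the same degree. The values of $a_0$ and $b_i$ are in the following table. Its last column is the contribution $k_\zeta$ of $\zeta$ to $k$.
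\[
\begin{array}{c|c|c|c|c}
 \text{factor}&l&a_0&b_i&k_\zeta\\\hline
 \SO_{a'},\ a'\text{ even}&a'/2&0&4i-4&a(a+1)/2\\
 \SO_{a'},\ a'\text{ odd}&(a'-1)/2&a&4i-2&a(a+1)/2\\
 \Sp_{a'}&a'/2&0&4i-2&a(a-1)/2\\
 \GL_{a'}&a'&0&2i-2&a^2
\end{array}
\]
Since $b_i$ is even, $2a-1-b_i$ is never zero. So the integral of (\ref{piece}) over a bounded set is $O(\epsilon^{-k'_\zeta})$, with
\[
 k'_\zeta:=a_0+\sum_{i=1}^l\max(0,\,2a-1-b_i).
\]
In each row, the same sum over all $i\ge1$ equals $k_\zeta$. For example, in the first row its terms are $a+(a-1)$, $(a-2)+(a-3)$, and so on. The numbers of positive terms in the four rows are $\lceil a/2\rceil$, $\lfloor a/2\rfloor$, $a/2$ and $a$. Hence $k'_\zeta\le k_\zeta$, with equality if and only if $a'\ge a$.

It follows that the limit is zero unless $\phi'$ contains $\phi$. Since both have dimension $N$, this means $\phi'\simeq\phi$. In that case $2a-1-b_i>0$ for all $i\le l$. Substitute $t_i=\epsilon u_i$. Then (\ref{piece}) times $d\mathbf t$ becomes $\epsilon^{-k_\zeta}P(\mathbf u)\prod(1+u_i^2)^{-a}\,d\mathbf u$. This function of $\mathbf u$ is integrable on $\mathbb R^l$, with positive integral. Dominated convergence gives a nonzero multiple of $\varphi(0,\pi_0)$.
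\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{spectral}]
The first three assertions are Propositions~\ref{injective}, \ref{growth} and~\ref{residual}. Extend $f\in I_m(\half)$ to a polynomial section $f_s$. Put $s=\half-\epsilon$, with $\epsilon>0$ small. Then $R_m(s)f_s\in I_m(-s)$, and $-s>-1/2$. So $\Phi_{R_m(s)f_s}$ is a Schwartz function. By (\ref{planch}), (\ref{Gamma}) and (\ref{gammaid}),
\begin{equation}\label{packet}
 \Phi_{R_m(s)f_s}(h)\doteq\int_{\mathcal T}\varepsilon(\pi)\,\gamma(1-\epsilon,\phi_\pi\otimes\phi)\,\tr\bigl(\pi(h)Z(s,\pi)f_s\bigr)\,d\mu(\pi).
\end{equation}

The sign $\varepsilon(\pi)$ is defined for irreducible $\pi$, and it is constant on each connected family. To see this, fix $s$ as above. Choose a section for which $\Phi_f$ is the characteristic function of a compact open subgroup with nonzero fixed vectors in that family. The traces of $Z(s,\pi)f$ and $Z(-s,\pi)R_m(s)f$ are continuous in $\pi$, and the first does not vanish. So $\varepsilon$ extends continuously to the family.

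By Proposition~\ref{growth}, the trace in (\ref{packet}) is continuous in $(\epsilon,\pi)$ up to $\epsilon=0$. It is supported on finitely many families, because $\Phi_{f_s}$ is bi-invariant under a fixed compact open subgroup. Multiply (\ref{packet}) by $\epsilon^k$ and let $\epsilon\to0$. The left side tends to a fixed nonzero multiple of $\Phi_{M^\circ f}(h)$. Lemma~\ref{limit} evaluates the right side. By (A1), the constituents of the $\pi\in\mathcal T$ with $\phi_\pi\simeq\phi$ are exactly the members of $\Pi_\phi$. Each member occurs in only one such $\pi$. This gives (\ref{formula}) with all $c_\sigma\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{residual} and exactness, $J(\Theta_\phi)$ is the image of the map $J(I_m(\half))\to J(I_m(-\half))$ induced by $M^\circ$. By Proposition~\ref{injective}, this image is the space of functions $\Phi_{M^\circ f}$. Formula (\ref{formula}) factors $f\mapsto\Phi_{M^\circ f}$ as
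\[
 I_m(\half)\xrightarrow{\ (Z(1/2,\sigma))_\sigma\ }\bigoplus_{\sigma\in\Pi_\phi}\sigma^\vee\boxtimes\sigma\longrightarrow C^\infty(G).
\]
The first map is onto, since its components are nonzero and their targets are pairwise nonisomorphic and irreducible. The second map is injective, by linear independence of matrix coefficients.
\end{proof}

The proof shows that $Z(\half,\sigma)$ factors through $\Theta_\phi$ for $\sigma\in\Pi_\phi$, and that these integrals give the isomorphism of Theorem~\ref{main}.

\begin{remark}
Suppose that $\phi_\tau$ has the same type as the parameters of $G$, but has dimension $n>N$, with $n$ even if $G$ is orthogonal. No parameter of $G$ contains $\phi_\tau$, so the limit in Lemma~\ref{limit} is zero. The same proof gives $J(\Theta_\tau)=0$.
\end{remark}

\section{The labels}\label{labels}

Assume that $G$ is symplectic or odd orthogonal. Fix a tempered parameter $\phi$ and an index $j$, and write $\tau=\tau'\times\tau_j$ as in the introduction. Both $\tau'$ and $\tau_j$ are selfdual and tempered. They have even degree if $G$ is orthogonal. So Sections~\ref{functions}--\ref{tower} apply to $\tau_j$. A superscript $j$ marks the objects attached to $\tau_j$. Decompose $\Sigma^j$ into irreducible summands on which the involution $R^j_{m-1}(0)$ acts by scalars.

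\subsection{One summand of the parameter}

\begin{proposition}\label{one}
There is a constant $c_j$ with the following property. Let $\sigma\in\Pi_\phi$. Suppose that $Z^j(\half,\sigma)$ factors through the projection $I^j_m(\half)\to L(\xi^j)$, where $\xi^j$ is a summand of $\Sigma^j$ with eigenvalue $\epsilon$. Then $\epsilon=c_j\,\eta_\sigma(e_j)$.
\end{proposition}

\begin{proof}
In this proof we write $\tau$ for $\tau_j$ and omit the superscript $j$.

The parameter $\phi_j\boxtimes S_m$ of $\Delta_m$ is symplectic, while the dual group of $\bfS$ is orthogonal. A Speh representation of this parity induces irreducibly, by M\oe glin's theorem \cite[Theorem~6]{Mo06}; see also \cite[Proposition~8.11]{Xu17}. Hence $I_m(0)$ is irreducible, and $R_m(0)$ is a scalar. Since $Z(s,\sigma)$ is holomorphic and nonzero at $s=0$, the value $\Gamma(0,\sigma)$ is this scalar for every tempered $\sigma$. By (\ref{gammaid}), $\varepsilon(\sigma)$ is therefore constant on $\Pi_\phi$. Now put $s=0$ in (\ref{levelone}) and use (A3). We obtain
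\begin{equation}\label{eigen1}
 \Lambda_0R_{m+1}(0)=c\,\eta_\sigma(e_j)\,\Lambda_0,
\end{equation}
with $c\ne0$ independent of $\sigma\in\Pi_\phi$.

We compare $R_{m+1}(0)$ with $R_{m-1}(0)$. Put
\[
 \Psi(s):=\bigl(1\rtimes B_m(s+\half)\bigr)\iota_{m+1}(s):\ I_{m+1}(s)\longrightarrow\tau_{s-m/2}\times\tau_{-s-m/2}\rtimes I_{m-1}(s).
\]
This map is holomorphic at $s=0$. Let $T(s)$ be the intertwining operator of $\GL_{2n}$ that exchanges the first two factors. Since $\tau\times\tau$ is irreducible, we may scale it to be holomorphic at $0$ with $T(0)=1$. Embed $I_{m+1}(s)$ in
\[
 \tau_{s-m/2}\times\Delta_{m-1,s}\times\tau_{s+m/2}\rtimes1 .
\]
Up to scalars, both $\Psi(-s)R_{m+1}(s)$ and $(T(s)\rtimes R_{m-1}(s))\Psi(s)$ are restrictions of products of standard intertwining operators on this representation. Denote its three factors by $x,\Delta,y$. Both products have the Weyl element $(x,\Delta,y)\mapsto(y^\vee,x,\Delta^\vee)$. The second product is reduced. The first passes through $(y^\vee,\Delta^\vee,x^\vee)$, and so crosses the walls between $x$ and $x^\vee$ and between $x$ and $\Delta^\vee$ twice. The Plancherel factors of these walls are nonzero rational functions of $q^{-s}$. Hence the two maps are proportional by a nonzero rational function.

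By hypothesis, $Z(\half,\sigma)=\ell\circ B_m(\half)$ for a map $\ell$ on $\Theta_\tau$ with $\ell\circ(1\rtimes R_{m-1}(0))=\epsilon\,\ell$. Therefore $\Lambda_0=\calQ_\ell\circ\Psi(0)$. In particular $\Psi(0)\ne0$. So the rational function above has a finite nonzero value $c'$ at $0$, and
\[
 \Psi(0)R_{m+1}(0)=c'\bigl(1\rtimes1\rtimes R_{m-1}(0)\bigr)\Psi(0).
\]
The constant $c'$ does not involve $\sigma$. Applying $\calQ_\ell$ gives $\Lambda_0R_{m+1}(0)=c'\epsilon\Lambda_0$. Since $\Lambda_0\ne0$, comparison with (\ref{eigen1}) proves the proposition.
\end{proof}

\subsection{The full parameter}

Put $\Delta':=\Delta(\tau',m)$. Since $\Delta(\tau,m)\simeq\Delta'\times\Delta(\tau_j,m)$, we have
\[
 I_m(\half)\simeq\Delta'|\det|^{1/2}\rtimes I^j_m(\half).
\]

\begin{lemma}\label{heredity}
Let $K\subset I^j_m(\half)$ be a subrepresentation. If $Z(\half,\sigma)$ vanishes on $\Delta'|\det|^{1/2}\rtimes K$, then $Z^j(\half,\sigma)$ vanishes on $K$.
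\end{lemma}

\begin{proof}
Let $n'$ be the degree of $\tau'$. We may assume $n'>0$. Put $X':=X_1\oplus\cdots\oplus X_{n'}$. The orthogonal complement of $X'\oplus X'^*$ is the space $\bbV^j$. We realize the induction from the stabilizer of $X'^*$. Let $N'\subset U$ be the unipotent radical of the stabilizer of $X'$. The sections supported in the open cell form the space $C_c^\infty(N')\otimes\Delta'\otimes I_m^j(\half)$. For such a section, put
\[
 f^\flat:=\int_{N'}(\lambda'\otimes1)(f(\nu))\,\psi_U(\nu)^{-1}\,d\nu\in I_m^j(\half),
\]
where $\lambda'$ is the functional (S2) for $\Delta'$. The group $U$ is the semidirect product of $N'$ with the product of $U^j$ and the group $V$ for $\Delta'$. Hence $f\mapsto f^\flat$ identifies the $(U,\psi_U)$-coinvariants of the open cell with $J^j(I^j_m(\half))$. This identification is $G\times G$-equivariant.

The same argument applies in $\GL(\bbL)$ to the open cell of $\Delta'\times\Delta(\tau_j,m)$. It shows that the $(V,\chi)$-coinvariants of that cell are one dimensional. By exactness and (S2), they are all the coinvariants. So on that cell $\lambda$ is a nonzero multiple of the corresponding integral of $\lambda'\otimes\lambda^j$.

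Suppose that the values of $f$ on $N'$ lie in $\Delta'\otimes I_m^{j,0}(\half)$. Then $f\in I_m^0(\half)$, and Fubini's theorem gives $\Phi_f=c\,\Phi^j_{f^\flat}$ with a fixed $c\ne0$. By Lemma~\ref{opencell} for $\tau_j$, these sections span the coinvariants of the open cell. So the identity holds for every $f$ supported in the open cell. Every element of $K$ is $f^\flat$ for such an $f$ with values in $\Delta'\otimes K$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{refined}]
Let $\sigma\in\Pi_\phi$. By Theorem~\ref{main} and Proposition~\ref{residual}, there is exactly one summand $\xi$ of $\Sigma$ for which $J(L(\xi))$ contains $\sigma^\vee\boxtimes\sigma$. It has multiplicity one in $\Sigma$, because $J(\Theta_\phi)$ is multiplicity free. The map $Z(\half,\sigma)$ factors through $I_m(\half)\to L(\xi)$.

There is exactly one summand $\xi^j$ of $\Sigma^j$ with $\xi\subset\Delta(\tau',m-1)\rtimes\xi^j$. Let $\epsilon$ be the eigenvalue of $R^j_{m-1}(0)$ on $\xi^j$. Before its sign is normalized, the involution $\calR_j$ acts on $L(\xi)$ by $\epsilon$.

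Let $K$ be the kernel of $I^j_m(\half)\to L(\xi^j)$. The Jacquet module of $\Delta'|\det|^{1/2}$ contains $\Delta(\tau',m-1)\boxtimes\tau'|\det|^{m/2}$. That of $L(\xi^j)$ contains $\tau_j|\det|^{-m/2}\boxtimes\xi^j$. By the geometric lemma, $\calD(\Delta'|\det|^{1/2}\rtimes L(\xi^j))$ therefore contains
\[
 \tau_{-m/2}\boxtimes\bigl(\Delta(\tau',m-1)\rtimes\xi^j\bigr)
\]
in the Grothendieck group. In particular it contains $\tau_{-m/2}\boxtimes\xi$. By Proposition~\ref{residual}, this constituent occurs only once in $\calD(I_m(\half))$. So $L(\xi)$ is not a constituent of $\Delta'|\det|^{1/2}\rtimes K$, and $Z(\half,\sigma)$ vanishes on this subrepresentation. By Lemma~\ref{heredity}, $Z^j(\half,\sigma)$ factors through $L(\xi^j)$. Proposition~\ref{one} now gives $\epsilon=c_j\eta_\sigma(e_j)$.

Thus $\calR_j$ acts on the summand $\sigma^\vee\boxtimes\sigma$ of $J(\Theta_\phi)$ by $\eta_\sigma(e_j)$ times a sign independent of $\sigma$. The $\mathfrak w$-generic member has trivial label, so the Whittaker normalization makes this sign one. By exactness, $J(\Theta_{\phi,\eta})$ is the simultaneous $\eta$-eigenspace in $J(\Theta_\phi)$. It is the sum of $\sigma^\vee\boxtimes\sigma$ over the $\sigma\in\Pi_\phi$ with $\eta_\sigma=\eta$. There is one such $\sigma$ if $\eta(z_\phi)=1$, and none otherwise.
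\end{proof}

\begin{thebibliography}{AGIKMS}

\bibitem[Ar13]{Ar13} J.~Arthur, \emph{The endoscopic classification of representations: orthogonal and symplectic groups}, Amer. Math. Soc. Colloq. Publ. 61, 2013.

\bibitem[At17]{At17} H.~Atobe, On the uniqueness of generic representations in an $L$-packet, \emph{Int. Math. Res. Not.} (2017); arXiv:1511.08897.

\bibitem[AGIKMS]{AGIKMS} H.~Atobe, W.~T. Gan, A.~Ichino, T.~Kaletha, A.~M\'inguez and S.~W. Shin, Local intertwining relations and co-tempered $A$-packets of classical groups, arXiv:2410.13504.

\bibitem[BZ76]{BZ76} I.~N. Bernstein and A.~V. Zelevinsky, Representations of the group $\GL(n,F)$, where $F$ is a non-archimedean local field, \emph{Russian Math. Surveys} 31 (1976).

\bibitem[BZ77]{BZ77} I.~N. Bernstein and A.~V. Zelevinsky, Induced representations of reductive $p$-adic groups I, \emph{Ann. Sci. \'Ecole Norm. Sup.} 10 (1977).

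\bibitem[BP21]{BP21} R.~Beuzart-Plessis, Plancherel formula for $\GL_n(F)\backslash\GL_n(E)$ and applications to the Ichino--Ikeda and formal degree conjectures for unitary groups, \emph{Invent. Math.} 225 (2021).

\bibitem[BP25]{BP25} R.~Beuzart-Plessis, The Hiraga--Ichino--Ikeda conjecture on formal degrees for classical groups, arXiv:2508.08470.

\bibitem[CFGK19]{CFGK19} Y.~Cai, S.~Friedberg, D.~Ginzburg and E.~Kaplan, Doubling constructions and tensor product $L$-functions: the linear case, \emph{Invent. Math.} 217 (2019).

\bibitem[CFGK23]{CFGK23} Y.~Cai, S.~Friedberg, D.~Gourevitch and E.~Kaplan, The generalized doubling method: $(k,c)$ models, \emph{Proc. Amer. Math. Soc.} 151 (2023).

\bibitem[CFK22]{CFK22} Y.~Cai, S.~Friedberg and E.~Kaplan, The generalized doubling method: local theory, \emph{Geom. Funct. Anal.} 32 (2022).

\bibitem[GI16]{GI16} W.~T. Gan and A.~Ichino, The Gross--Prasad conjecture and local theta correspondence, \emph{Invent. Math.} 206 (2016).

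\bibitem[GRS99]{GRS99} D.~Ginzburg, S.~Rallis and D.~Soudry, On a correspondence between cuspidal representations of $\GL_{2n}$ and $\widetilde{\Sp}_{2n}$, \emph{J. Amer. Math. Soc.} 12 (1999).

\bibitem[GRS11]{GRS11} D.~Ginzburg, S.~Rallis and D.~Soudry, \emph{The descent map from automorphic representations of $\GL(n)$ to classical groups}, World Scientific, 2011.

\bibitem[GS21]{GS21} D.~Ginzburg and D.~Soudry, Integrals derived from the doubling method, \emph{Int. Math. Res. Not.}

\bibitem[GS22]{GS22} D.~Ginzburg and D.~Soudry, Double descent in classical groups, \emph{J. Number Theory} 235 (2022); arXiv:2008.02462.

\bibitem[GGS17]{GGS17} R.~Gomez, D.~Gourevitch and S.~Sahi, Generalized and degenerate Whittaker models, \emph{Compos. Math.} 153 (2017).

\bibitem[GK23]{GK23} D.~Gourevitch and E.~Kaplan, Multiplicity one theorems for the generalized doubling method, \emph{J. Eur. Math. Soc.} 25 (2023).

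\bibitem[HD26]{HD26} C.~Halleck-Dub\'e, The weighted fundamental lemma for non-split groups, arXiv:2611.26750.

\bibitem[Hou26]{Hou26} A.~X. Hou, Twisted Jacquet modules and induction from Speh representations, arXiv:2610.12221.

\bibitem[ILM17]{ILM17} A.~Ichino, E.~Lapid and Z.~Mao, On the formal degrees of square-integrable representations of odd special orthogonal and metaplectic groups, \emph{Duke Math. J.} 166 (2017).

\bibitem[JS03]{JS03} D.~Jiang and D.~Soudry, The local converse theorem for $\SO(2n+1)$ and applications, \emph{Ann. of Math.} 157 (2003).

\bibitem[JS12]{JS12} D.~Jiang and D.~Soudry, On the local descent from $\GL(n)$ to classical groups, \emph{Amer. J. Math.} 134 (2012).

\bibitem[JZ20]{JZ20} D.~Jiang and L.~Zhang, Arthur parameters and cuspidal automorphic modules of classical groups, \emph{Ann. of Math.} 191 (2020).

\bibitem[LM20]{LM20} E.~Lapid and Z.~Mao, Local Rankin--Selberg integrals for Speh representations, \emph{Compos. Math.} 156 (2020); arXiv:1806.10528.

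\bibitem[Mo06]{Mo06} C.~M\oe glin, Sur certains paquets d'Arthur et involution d'Aubert--Schneider--Stuhler g\'en\'eralis\'ee, \emph{Represent. Theory} 10 (2006).

\bibitem[Sh84]{Sh84} F.~Shahidi, Fourier transforms of intertwining operators and Plancherel measures for $\GL(n)$, \emph{Amer. J. Math.} 106 (1984).

\bibitem[Wa03]{Wa03} J.-L. Waldspurger, La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra), \emph{J. Inst. Math. Jussieu} 2 (2003).

\bibitem[Xu16]{Xu16} B.~Xu, On a lifting problem of $L$-packets, \emph{Compos. Math.} 152 (2016).

\bibitem[Xu17]{Xu17} B.~Xu, On M\oe glin's parametrization of Arthur packets for $p$-adic quasisplit $\Sp(N)$ and $\SO(N)$, \emph{Canad. J. Math.} 69 (2017).

\end{thebibliography}

\end{document}
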